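# Short unimodular triangulations of simplicial cones: a simple proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruns and von Thaden proved that a simplicial $d$-cone of multiplicity $\mu$ has a unimodular triangulation whose generators have height at most about $d^2\mu^{0.29\log_2\mu+5.88}/64$. We give a short proof of a stronger bound. It uses one subdivision rule, one invariant and one congruence, and it needs no estimate for primes. A variant of the argument gives the bound $d\,\mu^{4\log_2\log_2(4\min(d,\mu))}$.

## 1. Known and new results

Let $C\subset\mathbb R^d$, $d\ge2$, be the cone spanned by linearly independent primitive vectors $v_1,\dots,v_d\in\mathbb Z^d$, its *generators*. Its *multiplicity* is $\mu=\mu(C)=|\det(v_1,\dots,v_d)|$, and $C$ is *unimodular* if $\mu=1$. The generators of a unimodular cone form its Hilbert basis.

The *height* is the linear form $h$ with $h(v_i)=1$ for all $i$. Thus a point $x\in C$ lies in $c\Delta_C$, where $\Delta_C=\operatorname{conv}(0,v_1,\dots,v_d)$, exactly when $h(x)\le c$. All logarithms have base 2, and $\Omega(n)$ is the number of prime factors of $n$, counted with multiplicity.

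**Known results.** Bruns and Gubeladze [1, Theorem 4.1] constructed unimodular triangulations with a height bound exponential in $\mu$. Bruns and von Thaden improved this as follows.

**Theorem BvT** ([2, Theorem 4.5]). *The cone $C$ has a unimodular triangulation whose generators have height at most $\frac{d^2}{4}B(\mu)$, where*
$$
B(n)=n\cdot 4^{2(\log n-\Omega(n))}\cdot\left(\tfrac32\right)^{\frac12\log n\,(\log n+3)}=\frac{n^{\varrho\log n+\varepsilon}}{16^{\Omega(n)}},
$$
*with $\varrho=\frac12\log\frac32\approx0.292$ and $\varepsilon=5+3\varrho\approx5.88$.*

For $\mu>1$ this gives the bound $\frac{d^2}{64}\mu^{\varrho\log\mu+\varepsilon}$ of [2, Corollary 4.6]. Later, von Thaden [3] obtained the bound $\frac d4\mu^{\gamma d+2\log d+\kappa}$ for $\mu>1$, with $\gamma\approx0.53$ and $\kappa\approx0.88$. His argument uses Theorem BvT as an input. I know of no proof of that theorem other than the original one.

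**New results.** Let $F$ be the completely multiplicative function on the positive integers given by
$$
F(2)=\tfrac32,\qquad F(3)=\tfrac52,\qquad F(5)=\tfrac92,\qquad F(p)=p^{\,3+\frac4{15}\log p}\quad\text{for primes }p\ge7 .
$$
Then $F(n)\le n$ if no prime factor of $n$ exceeds 5. In general,
$$
F(n)\le n^{\,3+\frac4{15}\log y}\quad\text{if no prime factor of $n$ exceeds $y$.}\tag{1}
$$

**Theorem 1.** *The cone $C$ has a unimodular triangulation whose generators have height at most*
$$
d\,F(\mu)\le d\,\mu^{\,3+\frac4{15}\log\mu}.
$$

Theorem 1 implies Theorem BvT, with its exact constants, for all $d$ and $\mu$. Both are proved in Sections 2–4. Section 5, which is not needed for this, proves the following.

**Theorem 2.** *With $m=\min(d,\mu)$, the cone $C$ has a unimodular triangulation whose generators have height at most $d\,\mu^{4\log\log(4m)}$.*

So the exponent of order $\log\mu$ in [2] drops to order $\log\log\mu$, and the exponent of order $d$ in [3] drops to order $\log\log d$.

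**Relation to the original proof.** Three ideas come from [2]: subdividing at points of prime order $p$, adding multiples of $p$ to their coefficients to obtain better factorizations, and measuring progress by the factorization of the multiplicity.

The proof in [2] first makes all multiplicities powers of 2 and then resolves the resulting cones in a second phase. It orders the generators by age and uses the Rosser–Schoenfeld bound on the number of primes to keep the coefficients of the youngest ones small. It then estimates the depth of the subdivision, the intermediate multiplicities and the heights separately.

Here a single invariant replaces the two phases and the three estimates (Proposition 3). Using the primes 3 and 5 alongside 2 makes all coefficients small enough at once (Lemma 4), so no ordering of generators and no prime counting is needed.

## 2. The invariant

We use stellar subdivision in its standard form [4, §11.1]. Suppose that a triangulation of $C$ is given, and that the lattice point $x\neq0$ lies in the relative interior of its cone $\sigma$. Replace each $d$-cone $E\supseteq\sigma$ by its *children*, the cones obtained from $E$ by exchanging one generator of $\sigma$ for $x$. The result is again a triangulation of $C$.

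Let $W\ge1$ be a completely multiplicative function on the positive integers, and let a number $Q_p\ge\frac32$ be given for each prime $p$. Call a positive integer $z$ *good for $p$* if
$$
1+\frac zp\le Q_p\qquad\text{and}\qquad Q_p\,W(z)\le W(p).\tag{2}
$$

**Proposition 3.** *Suppose that, for every prime $p$, every nonzero residue class modulo $p$ contains a good integer. Then $C$ has a unimodular triangulation whose generators have height at most $d\,W(\mu)$.*

*Proof.* For a simplicial $d$-cone $D\subseteq C$, let $s(D)$ be the sum of the heights of its generators. Starting from $C$, we perform stellar subdivisions so that every $d$-cone $D$ satisfies
$$
s(D)\,W(\mu(D))\le d\,W(\mu).\tag{3}
$$
This holds for $D=C$.

Suppose that a current cone $D$, with generators $w_1,\dots,w_d$, is not unimodular. Let $p$ be any prime dividing $\mu(D)$. The group $\mathbb Z^d/\sum_i\mathbb Zw_i$ has order $\mu(D)$, so it has an element of order $p$. Hence there is a lattice point
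$$
x=\frac1p\sum_{i=1}^d z_iw_i
$$
with integers $z_i$ not all divisible by $p$. Changing the $z_i$ by multiples of $p$, we make each of them either zero or good. Subdivide the triangulation at $x$.

Let $E$ be any $d$-cone that is subdivided. Its generators include all $w_i$ with $z_i\ne0$, so $h(x)\le(Q_p-1)s(E)$ by (2). Let $E_i$ be the child in which $w_i$ is exchanged. Its new generator is $x/c$ for some positive integer $c$. Therefore
$$
s(E_i)\le s(E)+h(x)\le Q_p\,s(E).
$$
Taking determinants gives $c\,p\,\mu(E_i)=z_i\,\mu(E)$, and so
$$
W(\mu(E_i))\le\frac{W(z_i)}{W(p)}\,W(\mu(E))\le\frac{W(\mu(E))}{Q_p}.
$$
Multiplying these two estimates shows that (3) is preserved.

Since $W\ge1$ and $Q_p\ge\frac32$, the second estimate also bounds the number of generations. Each cone has at most $d$ children, so the process stops. At that point all cones are unimodular, and (3) reads $s(D)\le d\,W(\mu)$. ∎

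## 3. The congruence

The case $r=2$ of the next lemma is essentially [2, Lemma 2.3].

**Lemma 4.** *Let $p\neq r$ be primes and let $0<e<p$. Suppose that $1,\dots,r-1$ all divide $e$, and let $q$ be the least power of $r$ that does not divide $e$. Then the class of $-e$ modulo $p$ contains a product $z=jqt$ of positive integers with*
$$
j<r,\qquad t<\frac pr,\qquad 1+\frac zp\le q .
$$

*Proof.* Write $e=(q/r)e'$, so that $r\nmid e'$. Choose $j\in\{1,\dots,r-1\}$ with $jp\equiv e'\pmod r$. Since $j$ divides $e$ and is coprime to $r$, it divides $e'$. So the positive integer $jp-e'$ is divisible by both $j$ and $r$, and we can write $jp-e'=jrt$ with $0<t<p/r$. Multiplying by $q/r$ gives
$$
z:=jqt=(jq/r)\,p-e .
$$
Finally, $z/p<jq/r\le q-1$. ∎

## 4. Proofs of Theorem 1 and Theorem BvT

*Proof of Theorem 1.* We verify the hypothesis of Proposition 3 for $W=F$.

For $p=2,3,5$ take $Q_p=\frac32,\frac53,\frac95$, respectively. The largest value of $F$ on $\{1,\dots,p-1\}$ is $1,\frac32,\frac52$, respectively. Hence $1,\dots,p-1$ are all good.

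Now let $p\ge7$, put $Q=Q_p=(32p)^{1/3}$, and let $0<e<p$. Let $q_2,q_3,q_5$ be the least powers of $2,3,5$ that do not divide $e$, and let $q=q_r$ be the smallest of the three. Since $q_2q_3q_5/30$ divides $e$, we have $q^3\le 30e$, and so $q\le Q$.

Each of $1,\dots,r-1$ is a power of 2 or 3 smaller than $q$, and therefore divides $e$. Lemma 4 gives $z=jqt\equiv-e\pmod p$ with $1+z/p\le Q$. It remains to show that
$$
Q\,F(j)F(q)\le F(p)/F(t).
$$

Put $L=\log p$ and $g(u)=3u+\frac4{15}u^2$. For $r=2,3,5$ put $\delta=1,\frac32,2$, respectively, so that $\delta\le\log r$. Then $\log t\le L-\delta$, and (1) gives
$$
15\log\frac{F(p)}{F(t)}\ \ge\ 15\bigl(g(L)-g(L-\delta)\bigr)=\delta\,(8L+45-4\delta).
$$
Using $15\log Q=5L+25$ and $F(2)<2^{3/5}$, we obtain the following table.

| $r$ | $F(j)\le$ | $F(q)\le$ | $15\log\bigl(QF(j)F(q)\bigr)\le$ | $15\log\bigl(F(p)/F(t)\bigr)\ge$ |
|---|---|---|---|---|
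| 2 | $1$ | $Q^{3/5}$ | $8L+40$ | $8L+41$ |
| 3 | $2^{3/5}$ | $Q$ | $10L+59$ | $12L+58.5$ |
| 5 | $4$ | $Q$ | $10L+80$ | $16L+74$ |

As $L>1$, the last entry of each row exceeds the one before it. So $z$ is good. ∎

*Proof of Theorem BvT.* The case $\mu=1$ is trivial, so let $\mu>1$. Every prime $p$ satisfies $2F(p)\le B(p)$:

- For $p\le5$, we have $B(p)\ge\frac94p$ and $F(p)\le p$.
- For $p\ge7$, we have $B(p)/F(p)\ge p^2/16>2$, because $\varrho>\frac4{15}$ and $\varepsilon>5$.

The second formula for $B$ shows that $B(a)B(b)\le B(ab)$. Hence $2F(\mu)\le B(\mu)$, and the bound of Theorem 1 satisfies
$$
d\,F(\mu)\le\frac d2B(\mu)\le\frac{d^2}4B(\mu).\qquad∎
$$

## 5. A sharper bound

To prove Theorem 2 we apply Lemma 4 with $q$ the least positive integer that does not divide $e$. We need two observations.

**(a)** *Proposition 3 remains true if, for each $p$, fewer than $(p-1)/d$ nonzero classes fail to contain a good integer.*

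This is the counting argument of [2, Lemma 2.6]. In the proof of Proposition 3, before adjusting the $z_i$, we may replace $x$ by $kx$ for any $k\in\{1,\dots,p-1\}$. If $p\nmid z_i$, then $kz_i$ runs through all nonzero classes, so the index $i$ rules out fewer than $(p-1)/d$ values of $k$. Hence some $k$ works for all $i$.

**(b)** *The number $M=\operatorname{lcm}(1,\dots,n)$ is at least $2^{n-1}$.*

This is classical, and we use the integral method of Nair [5]. For $0\le k<n$, expanding the integrand shows that
$$
\int_0^1u^k(1-u)^{n-1-k}\,du=\frac1{n\binom{n-1}k}
$$
is an integer multiple of $1/M$. Thus $M\ge n\binom{n-1}k$. Averaging over $k$ gives the claim.

*Proof of Theorem 2.* We may assume $\mu>1$. Put
$$
Q=\log(4m),\qquad A=4\log Q,\qquad M=\operatorname{lcm}(1,\dots,\lfloor Q\rfloor).
$$
By (b), $M>2^{Q-2}=m$. Define a completely multiplicative function $W$ by
$$
W(p)=\min\bigl(F(p),p^A\bigr)\quad\text{for primes }p\le\mu,\qquad W(p)=F(p)\quad\text{for primes }p>\mu .
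$$
Then $1\le W\le F$, and $W(n)\le n^A$ for all $n\le\mu$. So it suffices to verify the hypothesis of (a) for $W$.

If $W(p)=F(p)$, keep $Q_p$ and the good integers from Section 4. They remain good because $W\le F$.

Otherwise $7\le p\le\mu$ and $W(p)=p^A$, and we take $Q_p=Q$. Fewer than $(p-1)/d$ of the numbers $e\in\{1,\dots,p-1\}$ are divisible by $M$. Indeed, if $m=\mu$ there are none, and if $m=d$ there are at most $(p-1)/M<(p-1)/d$.

For any other $e$, let $q$ be the least positive integer that does not divide $e$. Then $q\le Q$. Moreover, $q$ is a power of a prime $r$, since a product of two coprime divisors of $e$ divides $e$. The numbers $1,\dots,r-1$ divide $e$. Also $r\ne p$, because $p-1$ and $p-2$ cannot both divide $e$. Lemma 4 therefore gives $z=jqt\equiv-e\pmod p$ with $1+z/p\le Q$.

The number $jq$ is at most $Q^2$ and has no prime factor above $r$. So $QF(jq)\le Q^3$ if $r\le5$, and by (1), $QF(jq)\le Q^{7+\frac8{15}\log r}$ if $r\ge7$. In both cases
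$$
Q\,F(jq)\le Q^{4\log r}=r^A .
$$
Since $t<p/r\le\mu$, we conclude that
$$
Q\,W(z)\le Q\,F(jq)\,W(t)\le r^At^A<p^A=W(p).
$$
Thus $z$ is good. ∎

We do not settle whether the exponent in Theorem 2 can be replaced by an absolute constant.
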